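\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{\scshape A short proof of the local limit theorem for\\ dynamic random graphs with vertex removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

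\begin{document}
\maketitle

\begin{abstract}
D\'iaz, Lichev and Lodewijks showed that the Dynamic Random Graph with Vertex Removal (DRGVR), marked by rescaled birth times, converges locally to a multi-type Poisson branching process. Their error bound is a negative power of $\log\log n$. We give a short, self-contained proof of this theorem. In place of a step-by-step coupling of two exploration processes, we use Jensen's inequality to bound from below the probability that the neighbourhood of the root is a prescribed labelled tree. The argument covers all values of the parameters and improves the error to $\cO(n^{-1/24})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many networks lose members while they grow. Preferential attachment models with this feature were analysed by Chung and Lu~\cite{CL04}, by Cooper, Frieze and Vera~\cite{CFV04} and by Deijfen~\cite{Dei10}. For uniform attachment, Britton, Lindholm and Turova~\cite{BLT11} studied a network on a birth-and-death population in continuous time, and Bellin, Blanc-Renaudie, Kammerer and Kortchemski~\cite{BBKK23} studied trees whose vertices may freeze. This paper concerns the following model of D\'iaz, Lichev and Lodewijks~\cite{DLL}.

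\begin{definition}[DRGVR]\label{def:drgvr}
Let $\beta>0$, $\eps\in(0,1/2]$ and $p:=1/2+\eps$, and let $\xi_1,\xi_2,\ldots$ be independent Bernoulli variables with mean $p$. Starting from the graph $G_0$ with no vertices, build $G_t=(V_t,E_t)$ from $G_{t-1}$ by the following rule. If $\xi_t=1$, a vertex with label $t$ is born and is joined to each vertex of $V_{t-1}$ independently with probability $\min\{\beta/|V_{t-1}|,1\}$. If $\xi_t=0$, a uniform vertex of $V_{t-1}$ is deleted along with its edges, unless $V_{t-1}$ is empty, in which case nothing happens. A vertex $v$ of $G_n$ has \emph{mark} $v/n$.
\end{definition}

The case $p=1$ is Dubins' model, see~\cite{Shepp89}. The main result of~\cite{DLL} identifies the marked local limit of $G_n$, with a rate of convergence. Its proof builds on the work of Berger, Borgs, Chayes and Saberi~\cite{BBCS14} and of Lo~\cite{Lo21}. It couples the roots, then their older and their younger neighbours through several intermediate Bernoulli and Poisson processes, and then proceeds by induction on the radius. The authors also point out a second route, through the inhomogeneous random graphs of Bollob\'as, Janson and Riordan~\cite{BJR07}, which they note gives neither the rate nor the marks. Our aim is to obtain the whole theorem by a direct computation.

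\paragraph{Notation.} We put $[n]:=\{1,\ldots,n\}$. The symbol $\cO(x)$ stands for a quantity of absolute value at most $Cx$, where $C$ depends on $\beta$ and $\eps$ only. In particular, all estimates are uniform in the radius, and in the sets and trees that occur in them.

\subsection{Local convergence of marked graphs}

We follow the conventions of~\cite{DLL}. The \emph{ball} $B_r(G,o)$ is rooted at $o$, and consists of the vertices within distance $r$ of $o$, with their marks, and of the edges that have an endpoint within distance $r-1$ of $o$. Two marked rooted graphs are at local distance at most $2^{-r}$ if some rooted isomorphism between their balls of radius $r$ changes each mark by at most $1/r$. \emph{Local convergence in distribution} is weak convergence in the resulting topology.

A \emph{cylinder event} is specified by a finite rooted graph $H$ and intervals $(J_w)_{w\in V(H)}$ in $[0,1]$. A marked ball belongs to it if some rooted isomorphism from $H$ to the ball sends every $w$ to a vertex with mark in $J_w$.

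\subsection{Results}

Set $\alpha:=p/(2\eps)\ge1$, so that $\alpha-1=(1-p)/(2\eps)$. For $x,y\in(0,1]$, define
\[
\mu(\dd x):=\alpha x^{\alpha-1}\,\dd x,\qquad
\kappa(x,y):=\frac{\beta}{\max\{x,y\}},\qquad
\Lambda(x):=\int_0^1\kappa(x,y)\,\mu(\dd y).
\]
In this notation, the limit found in~\cite{DLL} reads as follows.

\begin{definition}[Binomial birth-death tree]\label{def:tree}
The tree $\cT$ is the branching process whose root $0$ has type $a_0$ with law $\mu$, and in which the types of the children of a vertex $v$ of type $a_v$ form a Poisson process with intensity $\kappa(a_v,y)\,\mu(\dd y)$, independently for different vertices. The mark of $v$ is $a_v$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and $\eps\in(0,1/2]$, and let $k_0$ be a uniform vertex of $G_n$. There is a constant $C=C(\beta,\eps)$ such that the following hold for all integers $n,r\ge1$, with $\delta_{n,r}:=C(1+4\alpha\beta)^r\,n^{-1/24}$.
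\begin{enumerate}
\item[(i)] One can couple $(G_n,k_0)$ and $(\cT,0)$ so that, with probability at least $1-\delta_{n,r}$, the map $v\mapsto\lceil na_v\rceil$ is a rooted isomorphism from $B_r(\cT,0)$ to $B_r(G_n,k_0)$. On this event, corresponding marks differ by less than $1/n$.
\item[(ii)] For every cylinder event $\cC$, we have $\big|\P(B_r(G_n,k_0)\in\cC)-\P(B_r(\cT,0)\in\cC)\big|\le\delta_{n,r}$.
\end{enumerate}
Consequently, the marked rooted graph $(G_n,k_0)$ converges locally in distribution to $(\cT,0)$.
\end{theorem}

If $V_n=\emptyset$, we regard $B_r(G_n,k_0)$ as the graph with no vertices. For fixed $r$ and all large $n$,
\begin{equation}\label{eq:old}
\delta_{n,r}\le(\log\log n)^{-(1-p)/(2\eps)-1/r},
\end{equation}
and the right-hand side is the bound of~\cite[Theorem~1.3]{DLL}.

\begin{remark}
$(i)$ The theorem in~\cite{DLL} is phrased as a bound on the total variation distance between the marked balls. That distance is defined there as a supremum over a generating class of events, such as cylinder events. Some restriction is necessary: the supremum over all Borel sets equals $1$, because $k_0/n$ is rational and $a_0$ is almost surely irrational. The underlying result~\cite[Corollary~5.2]{DLL} is a coupling in which the balls are isomorphic and marks agree up to $(r+1)/n$. Part~(ii) of Theorem~\ref{thm:main} gives the former statement and part~(i) the latter. Part~(i) also bounds the usual total variation distance, over all events, once the marks are forgotten or rounded up to multiples of $1/n$.

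\noindent
$(ii)$ As in the proof in~\cite{DLL}, the right-hand side of~\eqref{eq:old} is a valid bound only for large $n$. For $n=16$ and $r=1$ it tends to $0$ as $\eps\downarrow0$. Meanwhile, the probability that the root of $\cT$ has degree $16$, which is impossible in $G_{16}$, tends to $\e^{-\beta}\beta^{16}/16!$.
\end{remark}

\paragraph{Main ideas of the proof.} After rounding the types in $\cT$, both balls are graphs with labels in $[n]$. Since both laws have total mass one, it is enough to show that every typical labelled tree is almost as likely in $G_n$ as in $\cT$. We therefore never have to explore $G_n$ or to rule out short cycles in it. A given tree is the ball around $k_0$ when its vertices survive, its root is selected, its edges are present, and its inner vertices have no further neighbours. Only the last condition involves the rest of the graph. Its conditional probability is essentially $\e^{-Z}$, where $Z$ is a weighted count of the survivors. Survival events are dependent, but Jensen's inequality gives the required lower bound in terms of the mean of $Z$ alone.

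Several ingredients have precedents. Garavaglia, Hazra, van der Hofstad and Ray~\cite{GHHR22} obtained local limits of preferential attachment models by computing the probabilities of neighbourhoods with prescribed labels; this is the closest method to ours that we know of. The one-sided criterion of Lemma~\ref{lem:onesided} is the idea behind Scheff\'e's lemma, and is known in cryptography as Patarin's H-coefficient technique~\cite{Pat08}. Lemma~\ref{lem:survival} is a version of~\cite[Lemma~2.6 and Corollary~2.7]{DLL}. We prove it afresh by fixing the sequence of births and deaths, a viewpoint also taken in~\cite{BBKK23}. Finally, the weight $x^{-1/2}$ in Section~\ref{sec:framework} is the classical test function for the kernel $1/\max\{x,y\}$, which accounts for the threshold $1/4$ in Dubins' model~\cite{BJR07,Shepp89}. No result of these papers is assumed below.

\paragraph{Organisation of the paper.} Section~\ref{sec:prelim} contains the one-sided criterion and the survival estimate. Section~\ref{sec:framework} specifies the typical trees. In Section~\ref{sec:compare}, we compare their probabilities in the two models and deduce Theorem~\ref{thm:main}.

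\section{Preliminaries}\label{sec:prelim}

By enlarging $C$, we may assume that $n$ is large in terms of $\beta$ and $\eps$. Set
\[
L:=n^{1/24},\qquad \eta:=L^{-4}=n^{-1/6},\qquad N:=2\eps n,
\]
and, for $i,j\in[n]$,
\[
I_j:=\Big(\frac{j-1}{n},\frac jn\Big],\qquad
m_j:=\mu(I_j)\le\frac{\alpha}{n},\qquad
\kappa_{ij}:=\kappa\Big(\frac in,\frac jn\Big)=\frac{\beta n}{\max\{i,j\}}.
\]
The kernel $\kappa$ is non-increasing in each variable. Hence $\Lambda$ is non-increasing, and
\begin{equation}\label{eq:riemann}
\sum_{j=1}^n\kappa_{ij}m_j\le\Lambda(i/n)\le\frac{\beta n}{i}.
\end{equation}

\subsection{General probabilistic preliminaries}

We use Hoeffding's inequality~\cite{Hoe63}: a sum of $t$ independent random variables with values in $[-1,1]$ differs from its mean by more than $x>0$ with probability at most $2\e^{-x^2/(2t)}$. We also use the following standard fact.

\begin{lemma}\label{lem:onesided}
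Let $X$ and $Y$ take values in a countable set, let $\cA$ be a subset, and let $\delta\in[0,1]$. If $\P(X=\tau)\ge(1-\delta)\P(Y=\tau)$ for all $\tau\in\cA$, then $X$ and $Y$ can be coupled so that $\P(X\ne Y)\le\delta+\P(Y\notin\cA)$.
\end{lemma}

\begin{proof}
A maximal coupling has $\P(X=Y)=\sum_\tau\min\{\P(X=\tau),\P(Y=\tau)\}\ge(1-\delta)\P(Y\in\cA)$.
\end{proof}

\subsection{Preliminaries for the DRGVR}

Let $R_t:=\sum_{s=1}^t(2\xi_s-1)$, and consider the event
\[
\cQ:=\{|R_t-2\eps t|\le n^{2/3}\text{ for all }t\in[n]\}.
\]
Hoeffding's inequality gives $\P(\cQ^c)\le2n\exp(-n^{1/3}/2)$. The recursion $|V_t|=\max\{|V_{t-1}|+2\xi_t-1,0\}$ has the solution $|V_t|=R_t-\min_{0\le s\le t}R_s$. Thus the sizes $|V_t|$ are determined by $\xi:=(\xi_1,\ldots,\xi_n)$, and on $\cQ$ we have
\begin{equation}\label{eq:sizes}
|V_n|=(1+\cO(\eta))N\qquad\text{and}\qquad
|V_{t-1}|=\big(1+\cO(n^{2/3}/t)\big)\,2\eps t\quad\text{for }\eta n\le t\le n.
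\end{equation}
Note that $n^{2/3}/t\le\eta$ in this range. For $S\subseteq[n]$, put $\cW(S):=\cQ\cap\{S\subseteq V_n\}$.

\begin{lemma}\label{lem:survival}
If $S\subseteq[n]$ satisfies $1\le|S|\le L+1$ and $\min S\ge\eta n$, then
\[
\P(\cW(S))=\e^{\cO(L\eta)}\prod_{j\in S}Nm_j.
\]
\end{lemma}

\begin{proof}
Fix a value of $\xi$ for which $\cQ$ holds and $\xi_j=1$ for all $j\in S$. Then $S\subseteq V_n$ exactly when every deletion misses $S$, so
\[
\P(S\subseteq V_n\mid\xi)
=\prod_{t=\min S+1}^n\Big(1-(1-\xi_t)\frac{|S\cap[t-1]|}{|V_{t-1}|}\Big)
=\exp\Big(-\sum_{j\in S}\sum_{t=j+1}^n\frac{1-\xi_t}{|V_{t-1}|}+\cO(\eta)\Big).
\]
Here we used $\log(1-x)=-x+\cO(x^2)$ with $x=\cO(L/t)$, and $\sum_{t>\eta n}L^2/t^2=\cO(\eta)$. For $j\in S$, \eqref{eq:sizes} gives
\[
\sum_{t=j+1}^n\frac{1-\xi_t}{|V_{t-1}|}
=\sum_{t=j+1}^n\frac{1-p}{2\eps t}+\sum_{t=j+1}^n\frac{p-\xi_t}{2\eps t}+\cO\Big(\frac{n^{2/3}}{j}\Big)
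=(\alpha-1)\log\frac nj+\cO(\eta).
\]
Indeed, the partial sums $\sum_{s\le t}(p-\xi_s)=(2\eps t-R_t)/2$ are $\cO(n^{2/3})$ on $\cQ$, so the sum involving $p-\xi_t$ is $\cO(n^{2/3}/j)$ by summation by parts. Therefore
\[
\P(S\subseteq V_n\mid\xi)=\e^{\cO(L\eta)}\prod_{j\in S}(j/n)^{\alpha-1}.
\]
The values of $\xi$ under consideration have total probability $p^{|S|}+\cO(\P(\cQ^c))=\e^{\cO(\eta)}p^{|S|}$, since $p^{|S|}\ge2^{-L-1}$. It remains to observe that $Nm_j=\e^{\cO(\eta)}p(j/n)^{\alpha-1}$ for $j\ge\eta n$.
\end{proof}

\section{\texorpdfstring{Theorem~\ref{thm:main}}{The main theorem}: setting up the framework}\label{sec:framework}

Let $X$ be the ball $B_r(G_n,k_0)$ with its labels, and let $Y$ be the ball $B_r(\cT,0)$ with each type $a_v$ replaced by the label $\lceil na_v\rceil$. We view both as finite rooted graphs with labels in $[n]$, up to isomorphisms preserving the root and the labels. When the labels are distinct, we identify each vertex with its label.

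Call a rooted labelled tree of height at most $r$ \emph{admissible} if its labels are distinct and its set of labels $S$ satisfies $\sum_{v\in S}(n/v)^{1/2}\le L$. This condition implies that
\begin{equation}\label{eq:admissible}
|S|\le L,\qquad \sum_{v\in S}\frac nv\le L^2\qquad\text{and}\qquad\min S\ge\frac{n}{L^2}\ge\eta n.
\end{equation}
The set $D$ in the next lemma is needed only for part~(ii) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:typical}
Let $D\subseteq[n]$ with $|D|\le2L$. With probability $1-\cO((1+4\alpha\beta)^r/L)$, the tree $Y$ is admissible and has no label in $D$.
\end{lemma}

\begin{proof}
The density of $\mu$ is at most $\alpha$, so
\[
\int_0^1\kappa(x,y)\,y^{-1/2}\mu(\dd y)\le\alpha\beta\int_0^\infty\frac{y^{-1/2}}{\max\{x,y\}}\,\dd y=4\alpha\beta\,x^{-1/2}.
\]
Also, $\E[a_0^{-1/2}]=\alpha/(\alpha-1/2)\le2$. Give each vertex $v$ the weight $a_v^{-1/2}\ge1$. By the above, generation $i$ has expected weight at most $2(4\alpha\beta)^i$. By Markov's inequality, the total weight $\Phi$ of $B_r(\cT,0)$ satisfies $\P(\Phi>L)\le2(1+4\alpha\beta)^r/L$. If $\Phi\le L$ and the labels are distinct, then $Y$ is admissible.

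It remains to bound the probability that $\Phi\le L$ and some label is repeated or lies in $D$. The label of the root lies in $D$ with probability at most $2\alpha L/n$. Generate the rest of the ball in breadth-first order, the offspring of one vertex at a time, and stop if the weight generated so far exceeds $L$. This takes at most $L$ steps, and produces the whole ball when $\Phi\le L$. Before each step, at most $3L$ labels are in use or in $D$, and the parent has type at least $L^{-2}$. Its number of children with any given label is thus Poisson with mean at most $\lambda:=\alpha\beta L^2/n$. So the step produces one of these $3L$ labels, or the same label twice, with conditional probability at most $3L\lambda+n\lambda^2$. The sum over all steps is $\cO(L^5/n)=\cO(1/L)$.
\end{proof}

\section{\texorpdfstring{Comparing the $r$-neighbourhoods in $G_n$ and in $\cT$}{Comparing the neighbourhoods}}\label{sec:compare}

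\begin{proposition}\label{prop:compare}
Every admissible tree $\tau$ satisfies $\P(X=\tau)\ge(1-\cO(1/L))\,\P(Y=\tau)$.
\end{proposition}

\begin{proof}
Let $S$ and $E$ be the vertex set and the edge set of $\tau$, and let $S^\circ\subseteq S$ consist of the vertices at depth less than $r$. We compare both probabilities with
\[
F:=\prod_{v\in S}m_v\prod_{uv\in E}\kappa_{uv}\prod_{u\in S^\circ}\e^{-\Lambda(u/n)}.
\]

\medskip\noindent\textbf{\underline{Step 1}:} An upper bound in $\cT$. Given disjoint sets $A_1,\ldots,A_d$, a Poisson process with finite intensity $\nu$ on $(0,1]$ consists of exactly one point in each of them with probability $\e^{-\nu((0,1])}\prod_i\nu(A_i)$. Applying this generation by generation, and using that the labels of $\tau$ are distinct, we get
\[
\P(Y=\tau)=\int_{\prod_{v\in S}I_v}\ \prod_{uv\in E}\kappa(x_u,x_v)\prod_{u\in S^\circ}\e^{-\Lambda(x_u)}\prod_{v\in S}\mu(\dd x_v).
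\]
On the domain of integration, $\Lambda(x_u)\ge\Lambda(u/n)$ by monotonicity, and $\kappa(x_u,x_v)=\e^{\cO(\eta)}\kappa_{uv}$ by~\eqref{eq:admissible}. Hence
\begin{equation}\label{eq:upper}
\P(Y=\tau)\le\e^{\cO(L\eta)}F.
\end{equation}

\medskip\noindent\textbf{\underline{Step 2}:} A lower bound in $G_n$. Condition on a realisation of the vertex process $(V_t)_{t\le n}$ in $\cW(S)$. Deletions do not depend on the edges, so the pairs $ij$ of vertices in $V_n$ are now edges independently, with probabilities $q_{ij}:=\min\{\beta/|V_{\max\{i,j\}-1}|,1\}$. By~\eqref{eq:sizes} and~\eqref{eq:admissible},
\begin{equation}\label{eq:q}
q_{uj}=(1+\cO(\eta))\frac{\kappa_{uj}}{N}=\cO(\eta)\qquad\text{for all }u\in S\text{ and }j\in[n].
\end{equation}
We have $X=\tau$ whenever $k_0$ is the root of $\tau$, all edges of $E$ are present, and no other edge meets $S^\circ$. The conditional probability of this is at least
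\[
\frac1{|V_n|}\prod_{uv\in E}q_{uv}\prod_{u\in S^\circ}\prod_{j\in V_n}(1-q_{uj}),
\]
because the double product contains a factor for every forbidden edge, and its surplus factors lie in $[0,1]$. Now use~\eqref{eq:sizes}, \eqref{eq:q}, the identity $|E|=|S|-1$, and the bound $1-q\ge\e^{-q-q^2}$ for $q\in[0,1/2]$. For some $c=c(\beta,\eps)>0$, the last display is at least
\[
\e^{-cL\eta}\,N^{-|S|}\,\e^{-Z}\prod_{uv\in E}\kappa_{uv},\qquad\text{where}\qquad
Z:=\frac{1+c\eta}{N}\sum_{u\in S^\circ}\sum_{j\in V_n}\kappa_{uj}.
\]
We average over $\cW(S)$. By Lemma~\ref{lem:survival} the powers of $N$ cancel, and Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\P(X=\tau)\ge\e^{\cO(L\eta)}\,\e^{-\E[Z\mid\cW(S)]}\prod_{v\in S}m_v\prod_{uv\in E}\kappa_{uv}.
\end{equation}

\medskip\noindent\textbf{\underline{Step 3}:} The mean of $Z$. If $j\in[n]\setminus S$ and $j\ge\eta n$, then Lemma~\ref{lem:survival} gives
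\[
\P(j\in V_n\mid\cW(S))=\frac{\P(\cW(S\cup\{j\}))}{\P(\cW(S))}=(1+\cO(L\eta))\,Nm_j.
\]
There are at most $\eta n+L\le2\eta n$ other indices $j$. For these, we bound the probability by $1$ and $\kappa_{uj}$ by $\beta n/u$. Using~\eqref{eq:riemann} and~\eqref{eq:admissible}, we obtain
\begin{align*}
\E[Z\mid\cW(S)]
&\le\sum_{u\in S^\circ}\Big((1+\cO(L\eta))\sum_{j=1}^n\kappa_{uj}m_j+\cO\Big(\eta\,\frac nu\Big)\Big)\\
&\le\sum_{u\in S^\circ}\Big(\Lambda(u/n)+\cO\Big(L\eta\,\frac nu\Big)\Big)
=\sum_{u\in S^\circ}\Lambda(u/n)+\cO(L^3\eta).
\end{align*}
Since $L^3\eta=1/L$, inequality~\eqref{eq:jensen} becomes $\P(X=\tau)\ge\e^{\cO(1/L)}F$. Together with~\eqref{eq:upper}, this proves the proposition.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:onesided} with $\cA$ the set of admissible trees. By Proposition~\ref{prop:compare} and Lemma~\ref{lem:typical} with $D=\emptyset$, there is a coupling in which $\P(X\ne Y)=\cO((1+4\alpha\beta)^r/L)$. Sampling $(G_n,k_0)$ given $X$, and $(\cT,0)$ given $Y$, extends it to the coupling required in~(i).

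For~(ii), let $\cC$ be specified by $H$ and $(J_w)_{w\in V(H)}$. If $H$ has more than $L$ vertices, then neither ball belongs to $\cC$ when $X=Y$ is admissible. Otherwise, let $D$ be the set of those $j$ for which $I_j$ contains an endpoint of some $J_w$, so that $|D|\le2L$. For $j\notin D$, each $J_w$ either contains $I_j$ or is disjoint from it. Thus, when $X=Y$ has no label in $D$, both balls belong to $\cC$ or neither does. In each case, (ii) follows from the coupling and Lemma~\ref{lem:typical}.

Finally, for fixed $r$ and $n\ge r$, part~(i) places $(G_n,k_0)$ within local distance $2^{-r}$ of $(\cT,0)$ with probability tending to $1$. As $r$ is arbitrary, marked local convergence in distribution follows.
\end{proof}

\section{Conclusion}

We derived the local limit of the DRGVR from a survival estimate for small sets of vertices and a first moment bound for the limiting tree. We leave two questions.
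\begin{itemize}
\item The exponent $1/24$ was chosen to keep the estimates short. What is the true order of the total variation distance between $X$ and $Y$ for fixed $r$?
\item Step~2 relies on the independence of the edges given the vertex process. Is there a similar one-sided bound for preferential attachment with vertex removal, where this independence is lost?
\end{itemize}

\end{document}
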